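# For which mesoscopic networks does Leggett's conjecture hold?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leggett's parity rule says that $N$ spinless electrons on a one-dimensional ring are diamagnetic for odd $N$ and paramagnetic for even $N$. Deo observed that short stubs spoil the alternation of the single-particle levels. We treat the interacting ground state itself, on an arbitrary network of one-dimensional wires with any bounded potential and pair interaction, and obtain its flux dependence to leading order in $N$. For rationally independent wire lengths there are three consequences. The rule fails for a positive fraction of all $N$ on every network except the plain ring. On a ring with stubs, however few or short, it gives the right sign for exactly half of the odd and half of the even $N$. The flux response of the addition energy has different statistics for odd and even $N$ if and only if every vertex has even degree. For a single stub the rule fails at every length ratio, including those previously regarded as exceptions.

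---

A flux $\phi$ through a small conducting ring drives an equilibrium current [1], whose sign depends on the parity of the electron number. Let $E_N(\alpha)$ be the ground-state energy of $N$ spinless electrons, with $\alpha=2\pi\phi/\phi_0$. On a strictly one-dimensional ring, whatever the disorder and the interaction,

$$E_N(0)\le E_N(\alpha)\le E_N(\pi)\quad(N\text{ odd}),\qquad E_N(\pi)\le E_N(\alpha)\le E_N(0)\quad(N\text{ even}).\tag{1}$$

The upper bounds are due to Leggett [2] and the lower bounds to Waintal et al. [3]. We call (1) Leggett's rule.

The samples used in experiments [4] are not ideal rings, and they contain a large, uncontrolled number of electrons. One therefore wants to know how often the rule fails in other geometries, and whether any dependence on parity survives.

Deo [5,6] studied a ring of length $u$ with a stub of length $v$. He found consecutive levels with the same sign of response, even for $v\ll u$, except at special ratios such as $v/u=0.2$. For four stubs he gave numerical evidence of frequent violations. Later work treated multichannel rings, finite temperature and further numerical examples without interaction [7], and a weakly coupled stub with a charging energy [8]. For general networks, the response of one non-interacting level is tied to the zeros of its eigenfunction [9], and the resulting statistics have been studied in [10,11]. These works do not determine how often the interacting ground state violates (1), or which networks keep a parity effect. In this paper we answer both questions.

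Our network is connected and contains a closed path. It has $B$ wires, with lengths $\ell=(\ell_e)$ and total length $L$. Its vertices are $J$ junctions of degree at least three, with continuity and Kirchhoff conditions, and possibly some free ends, where the wave function vanishes. Thus $B>J$. We also admit the plain ring, with $B=J=1$. The lengths are called *independent* if they are linearly independent over the rationals, which holds for almost all $\ell$.

The one-body operator $h$ is $-d^2/dr^2$. The field enters through a phase $\alpha_e$ in the matching condition at one end of each wire. We call $\alpha=(\alpha_e)$ *nontrivial* if the phase around some closed path is not a multiple of $2\pi$. For a ring with stubs, $\alpha$ denotes the total phase. The Hamiltonian is

$$H_N=\sum_{i}\big[h_i+V(r_i)\big]+\sum_{i<j}W(r_i,r_j),$$

where $V$ and the symmetric function $W$ are real, bounded and independent of $N$. They need not be small. Write

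$$W(r,r')=W_0+w(r)+w(r')+U(r,r'),$$

where $W_0$ is constant, $w$ has zero mean, and $U$ has zero mean in each variable. Define the Hartree phases and the scaled response by

$$\theta_e=-\frac{L}{2\pi}\int_e w\,dr,\qquad F_N(\alpha)=\frac{L}{2\pi N}\big[E_N(\alpha)-E_N(0)\big].$$

Note that $\sum_e\theta_e=0$. Below, "a positive fraction" means a set of positive lower density, and $c,C$ are positive constants independent of $N$.

**Result 1.** *For every network, $F_N(\alpha)=R_N(\theta,\alpha)+o(1)$ as $N\to\infty$, uniformly in $\alpha$. The function $R_N$ is given explicitly by (7).*

**Result 2.** *(a) For a ring with one stub and any $u,v,V,W$, we have $(-1)^NF_N(\pi)\ge c$ for a positive fraction of all $N$.*

*(b) Take any network other than the plain ring and fix a nontrivial $\alpha$. Suppose that the lengths are independent, or that $\theta=0$ (for example, $W=0$). Then $F_N(\alpha)\le-c$ for a positive fraction of the odd $N$.*

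**Result 3.** *Let the lengths be independent. For each $j$, the block of functions $(F_N,\dots,F_{N+j})$ has a limiting distribution along even $N$ and one along odd $N$.*

*(a) If some vertex has odd degree, free ends included, the two distributions coincide for every $j$.*

*(b) If all degrees are even, the even and odd distributions of $F_N-F_{N-1}$ differ. They are mutually singular if no wire joins a junction to itself.*

**Result 4.** *Take a ring with one or more stubs attached at distinct points, with independent lengths. Among odd $N$, and also among even $N$, each of the inequalities $E_N(\pi)>E_N(0)$ and $E_N(\pi)<E_N(0)$ has density exactly $1/2$.*

We use several known tools: the vertex determinant of a quantum graph [12], the torus flow of Barra and Gaspard [13], and particle–hole estimates of the kind developed in [14]. Symmetries of the torus were used for nodal statistics in [10,11]. For the plain ring, a large-$N$ formula for the current was given in [15].

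We begin with the allowed modes. Let $f$ assign a complex number to each junction and zero to each free end. Let $f_e,f'_e$ be its values at the two ends of wire $e$. For $x=(x_e)$, define a $J\times J$ matrix by

$$\langle f,M(x,\alpha)f\rangle=\frac12\sum_e\Big[\cot\frac{x_e}{2}\,|f_e-e^{i\alpha_e}f'_e|^2-\tan\frac{x_e}{2}\,|f_e+e^{i\alpha_e}f'_e|^2\Big].\tag{2}$$

For one stub, $M(k\ell,\alpha)=2(\cos ku-\cos\alpha)/\sin ku+\cot kv$, and $M=0$ is the mode condition of [6].

For a bounded potential $q$, let $\psi$ solve $-\psi''+q\psi=k^2\psi$ on each wire, with vertex values $f$. Define $M_q$ by

$$k\langle f,M_q(k,\alpha)f\rangle=\int\big(|\psi'|^2+(q-k^2)|\psi|^2\big)dr .$$

Then $M_0=M(k\ell,\alpha)$. Such solutions are orthogonal, for this quadratic form, to all functions that vanish at the vertices. Hence the number $n_q(k^2,\alpha)$ of levels of $h+q$ below $k^2$ equals the number of Dirichlet levels of the separate wires below $k^2$, plus the number $\nu$ of negative eigenvalues of $kM_q$. For $q=0$ this count is $n(k\ell,\alpha)$, where

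$$n(x,\alpha)=\sum_e\lfloor x_e/\pi\rfloor+\nu\big(M(x,\alpha)\big),\qquad \bar n(x)=\frac1\pi\sum_e x_e-\frac{B-J}{2}.\tag{3}$$

We use (3) for all real $x$, away from the poles. The difference $n-\bar n$ is bounded.

The function $n(x+t\ell,\alpha)$ is nondecreasing in $t$. Indeed, $M$ decreases between poles. At a pole, each singular wire raises the sum in (3) by one. It lowers $\nu$ by at most one, because its singular term in (2) has rank at most one. For every integer $m$, put

$$t_m(x,\alpha)=\inf\{t:\ n(x+t\ell,\alpha)\ge m\}.$$

Let $D$ be the diagonal matrix of junction degrees, and set

$$Z(x,\alpha)=\frac{\det iM(x,\alpha)}{\det D}\prod_e(1-e^{2ix_e}),\qquad \Phi(x,\alpha)=\frac1\pi\int_0^\infty\log|Z(x+is\ell,\alpha)|\,ds .\tag{4}$$

When all $\operatorname{Im}x_e>0$, Eq. (2) shows that $iM$ has positive definite Hermitian part. Taking principal logarithms of $iM$ and of each factor then defines an analytic $\log Z$ with bounded imaginary part. The derivative of $\log Z(x+is\ell,\alpha)$ is therefore $O(1/s)$. Also $Z\to1$ exponentially as $s\to\infty$. So, uniformly in real $x$ and $\alpha$,

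$$|\log Z(x+is\ell,\alpha)|\le C(1+|\log s|)e^{-cs},\tag{5}$$

and $\Phi$ is continuous. For real $x$, adding the arguments of the factors gives $\operatorname{Im}\log Z=\pi(\bar n-n)$. By the Cauchy–Riemann equations, except at isolated $t$,

$$\frac{d}{dt}\Phi(x+t\ell,\alpha)=n(x+t\ell,\alpha)-\bar n(x+t\ell).\tag{6}$$

The function in Result 1 is

$$R_m(x,\alpha)=G_m(x,\alpha)-G_m(x,0),\qquad G_m(x,\alpha)=\max_t\Big\{[m-\bar n(x)]\,t-\frac{Lt^2}{2\pi}-\Phi(x+t\ell,\alpha)\Big\}.\tag{7}$$

It is continuous and gauge invariant. By (6),

$$G_m(x,\alpha)=-\Phi(x,\alpha)+\max_t\int_0^t\big[m-n(x+t'\ell,\alpha)\big]dt',\tag{8}$$

and the maximum is attained on $[t_m,t_{m+1}]$. For real $\tau$ and integer vectors $j$, with $|j|=\sum_e j_e$, we have

$$R_m(x+\tau\ell,\alpha)=R_m(x,\alpha),\tag{9a}$$

$$G_{m+|j|}(x+\pi j,\alpha+\pi j)=G_m(x,\alpha),\tag{9b}$$

$$G_m(x,\alpha)-G_{m-1}(x,\alpha)=t_m(x,\alpha).\tag{9c}$$

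For (9a), shift $t$ in (7), which changes $G_m$ by a term independent of $\alpha$. For (9b), note that adding $\pi$ to both $x_e$ and $\alpha_e$ exchanges the two terms of (2). For (9c), evaluate both maxima at $t=t_m$.

We now prove Result 1, at first leaving out $U$. The rest of $H_N$ is a constant plus a one-body operator with potential $q=V+(N-1)w$. By (3) and the min–max principle, the levels of $h+q$ satisfy

$$\varepsilon_j=(\pi j/L)^2+O(j+N).\tag{10}$$

Put $\kappa=\pi N/L$ and $X=\theta+\kappa\ell$. By compactness, it suffices to work along sequences for which $\alpha$ and $X$ converge modulo $2\pi$.

On a wire write $\psi=\psi_++\psi_-$ and $\psi'=ik(\psi_+-\psi_-)$. Then

$$\psi_\pm'=\pm ik\psi_\pm\mp\frac{iq}{2k}(\psi_++\psi_-).\tag{11}$$

Let $k=\kappa+t+is$ with $t,s$ fixed, so that $q/2k\to Lw/2\pi$. The amplitudes $e^{\mp ikr}\psi_\pm$ have bounded derivatives. The terms coupling them carry factors $e^{\mp2i\kappa r}$, so their integrals tend to zero by the Riemann–Lebesgue lemma. Wire $e$ therefore acts as a free wire of phase $X_e+(t+is)\ell_e+o(1)$. In particular,

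$$M_q(\kappa+is,\alpha)-M(X+is\ell,\alpha)\to0\quad(s>0),\qquad n_q\big((\kappa+t)^2,\alpha\big)-n(X+t\ell,\alpha)\to0\quad(\text{a.e. }t).\tag{12}$$

In the second statement the Dirichlet levels are counted by Sturm's oscillation theorem.

We also need a bound for large $s$. For the solution that vanishes at $r=0$, the ratio $\zeta=\psi_+/\psi_-$ obeys

$$\zeta'=2ik\zeta-\frac{iq}{2k}(1+\zeta)^2,\qquad\zeta(0)=-1 .$$

Suppose that $|q/k|\le C$ and $s$ exceeds a suitable constant. Then $|\zeta|\le1$ on the whole wire, $\zeta(\ell_e)=O(1/s)$, and $|\psi_-(\ell_e)/\psi_-(0)|\ge ce^{s\ell_e}$. It follows that $M_q=-iD+O(1/s)$ and that the flux-dependent terms of $M_q$ are $O(e^{-cs})$.

In the open first quadrant of $k$, the matrix $ikM_q$ has positive definite Hermitian part. Hence

$$g(k)=\operatorname{tr}\log\big(ikM_q(k,\alpha)\big)-\operatorname{tr}\log\big(ikM_q(k,0)\big)$$

is analytic there, with $|\operatorname{Im}g|\le\pi J$. Together with the large-$s$ estimate, this shows that $g(\kappa+is)$ obeys the bound (5), uniformly in $N$.

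For real $k^2$ we have $\operatorname{Im}g=-\pi[n_q(k^2,\alpha)-n_q(k^2,0)]$, and the singularities of $g$ are only logarithmic. Let $\Omega(\alpha)=-\int_{-\infty}^{\kappa^2}n_q(\lambda,\alpha)\,d\lambda$. Integrating $g\,d(k^2)$ around the half-strip $0<\operatorname{Re}k<\kappa$, $\operatorname{Im}k>0$ gives

$$\Omega(\alpha)-\Omega(0)=-\frac2\pi\operatorname{Re}\int_0^\infty(\kappa+is)\,g(\kappa+is)\,ds=-2\kappa\big[\Phi(X,\alpha)-\Phi(X,0)\big]+o(N).$$

The last step uses (12) and dominated convergence. At fixed particle number,

$$\sum_{j\le N}\varepsilon_j=N\kappa^2+\Omega(\alpha)+\max_{|t|\le C}\int_0^t2(\kappa+t')\big[N-n_q((\kappa+t')^2,\alpha)\big]dt',$$

because the maximum occurs at $(\kappa+t)^2=\varepsilon_N$, and this $t$ is bounded by (10). Using (8), (9a) and (12), we obtain

$$\sum_{j\le N}\big[\varepsilon_j(\alpha)-\varepsilon_j(0)\big]=2\kappa R_N(\theta,\alpha)+o(N).\tag{13}$$

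It remains to restore $\hat U=\sum_{i<j}U(r_i,r_j)$. Let $P$ project on the lowest $N$ eigenfunctions of $h+q$, and put $Q=1-P$ and $\rho(r)=P(r,r)$. Let $\mathcal N$ count the particles and holes relative to this Fermi sea, and let $K\ge0$ be their one-body excitation energy. Equation (10) and the exclusion principle give $K\ge cN\mathcal N^2-CN\mathcal N$. Therefore

$$N(\mathcal N+1)^2\le C(K+N).\tag{14}$$

Let $h_0$ describe the separate wires, each closed on itself without flux or potential. Let $P_0$ project on its levels below $\kappa^2$. Writing $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, we claim that

$$\rho\le CN,\qquad \|P-P_0\|_1\le C\log N.\tag{15}$$

The first bound holds because a normalized $\psi$ in the range of $P$ satisfies $|\psi(r)|^2\le C(1+\|\psi'\|)\le CN$. For the second, use the smoothed step

$$\chi(\lambda)=\frac1{1+(\lambda/\kappa^2)^{2N}}=\frac1{2N}\sum_z\frac{z}{z-\lambda},\qquad z=\kappa^2e^{\pm i\pi(2p-1)/2N},\quad 1\le p\le N.$$

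The levels of $h+q$, $h_0+q$ and $h_0$ all obey (10). Hence $\chi(h+q)-P$ and $\chi(h_0)-P_0$ have bounded trace norm, and $|\varepsilon_j-z|\ge cN(|j-N|+p)$. Each of the three resolvents at $z$ thus has norm at most $C/(Np)$ and squared Hilbert–Schmidt norm at most $C/(N^2p)$.

The first two resolvents differ by an operator of rank at most $2B$. The last two differ by their product with $q=O(N)$ inserted. Both differences therefore have trace norm at most $C/(Np)$. Summing over $p$ proves (15).

The density of $P_0$ is $N/L+O(1)$, so $\int|\rho-N/L|\,dr\le C\log N$. Since $U$ has zero means, its expectation in the Fermi sea is

$$\langle\hat U\rangle=\frac12\iint U\big[\rho(r)\rho(r')-|P(r,r')|^2\big]=-\frac12\iint U|P_0(r,r')|^2+O(N^{1/2}\log N).\tag{16}$$

The last integral does not depend on the flux.

By Wick's theorem, $\hat U-\langle\hat U\rangle$ is a sum of normal-ordered quadratic and quartic terms in the particle and hole operators. Say that a term has *size* $\eta$ if its norm on each eigenspace of $\mathcal N$ is at most $C\eta(\mathcal N+1)^2$. Each term changes $\mathcal N$ by at most four, so its expectation is then at most $C\eta\langle(\mathcal N+1)^2\rangle$. The Hilbert–Schmidt norm of the coefficients of a term is always an admissible size.

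The quadratic terms come from the direct potential $\int U\rho\,dr'=O(\log N)$ and from the exchange kernel $U(r,r')P(r,r')$, whose Hilbert–Schmidt norm is $O(N^{1/2})$. Since $\|P\|_2=N^{1/2}$, they have size $N^{1/2}\log N$.

In the quartic terms, each of the two densities contributes either a number-conserving factor $b^\dagger(r)b(r)$, for particles or holes, or a factor that creates or destroys a pair. There are three cases.

(i) With two conserving factors the size is $\sup|U|$.

(ii) With one factor of each kind, the term is $\int b^\dagger(r)A_r\,b(r)\,dr$. The pair operator $A_r$ has coefficients $QU(r,\cdot)P$ or their adjoint, with Hilbert–Schmidt norm at most $CN^{1/2}$. The Cauchy–Schwarz inequality in $r$ gives size $N^{1/2}$.

(iii) With two pair factors the coefficients are $N(S_\pm\otimes S_\pm)U$, where $S_+f=N^{-1/2}QfP$ and $S_-f=N^{-1/2}PfQ$. These maps from $L^2$ to Hilbert–Schmidt operators are uniformly bounded, because $\rho\le CN$. If $f$ is a fixed periodic plane wave on one wire, then $Q_0fP_0$ and $P_0fQ_0$, with $Q_0=1-P_0$, have bounded rank. So $\|S_\pm f\|_2\to0$ by (15). Approximating $U$ in $L^2$ by finite sums of products of such waves shows that the size is $o(N)$.

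Combining these bounds with (14),

$$\pm\big(\hat U-\langle\hat U\rangle\big)\le o(1)\,(K+N).$$

The lowest eigenvalue of $K+\hat U$ is therefore at least $\langle\hat U\rangle-o(N)$. Using the Fermi sea as a trial state, it is at most $\langle\hat U\rangle$. With (13) and (16), this proves Result 1.

The dependence on $N$ can now be expressed as a rotation. Let $\mathbb T$ be the hyperplane $\sum_e x_e=0$, taken modulo the vectors $2\pi j$ with $|j|=0$. Put $\omega=2\pi\ell/L-2\pi(1,0,\dots,0)$. By (9a) and (9b), each $R_m$ is a function on this torus, and $R_{m+2}(x,\cdot)=R_m(x+\omega,\cdot)$. Hence, for every fixed integer $m$,

$$F_{m+2p}(\alpha)=R_m(\theta+p\omega,\alpha)+o(1)\qquad(p\to\infty).\tag{17}$$

Any orbit of a torus rotation returns to each neighbourhood of its starting point for a positive fraction of all $p$. For independent lengths the orbit is uniformly distributed, by Weyl's theorem.

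Consider first a single stub. Let $x$ and $y$ be the ring and stub components of $\theta+t\ell$. Choose an interval of $t$ on which $y$ runs from $\pi$ to $2\pi$. The function $2\cot x+\cot y$ starts at $+\infty$ and reaches $-\infty$ at its next pole, so it vanishes at some $t_*$ in this interval. There $M=-2\cos\alpha/\sin x$.

Put $m=\lfloor x/\pi\rfloor+2$ at $t_*$, so that $\sin x$ has the sign $(-1)^m$. If $m$ is even, (3) gives $n=m$ at $\alpha=0$ and $n=m-1$ at $\alpha=\pi$. Thus $t_m(\theta,0)<t_*<t_m(\theta,\pi)$. If $m$ is odd, the inequalities are reversed. In both cases (9c) gives

$$(-1)^mR_m(\theta,\pi)+(-1)^{m-1}R_{m-1}(\theta,\pi)>0 .$$

One of the two terms is positive. Continuity and recurrence in (17) now prove Result 2(a).

The special ratios of [6] are thus no exception for the ground state. When $\sin ku=\sin kv=0$, a sine wave on the ring and one on the stub, both vanishing at the junction, can be combined to satisfy Kirchhoff's condition at any flux. The equation $M=0$ misses this level. It has no magnetic response, but it holds an electron and so shifts the parity of all higher levels.

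The same mechanism operates on every network with $B>J$. Take $x=0$ and $m=-1$. By (3), $n(t\ell,\alpha)\ge0$ for $t>0$, while $n(t\ell,\alpha)\le J-B\le-1$ for $t<0$. The maximum in (8) is therefore at $t=0$, and

$$R_{-1}(0,\alpha)=-\frac1\pi\int_0^\infty\log\frac{\det iM(is\ell,\alpha)}{\det iM(is\ell,0)}\,ds .$$

Here $iM=\Delta-A(\alpha)$. The diagonal matrix $\Delta$ receives $\coth s\ell_e$ from each wire end at a junction. The matrix $A$ receives $e^{\pm i\alpha_e}/\sinh s\ell_e$ from each directed wire between junctions.

The absolute row sums of $\Delta^{-1}A$ are less than one, so we may expand $\operatorname{tr}\log(1-\Delta^{-1}A)$. The integrand becomes a sum over closed walks, each contributing a positive weight times $1-\cos(\text{phase of the walk})$. Consequently

$$R_{-1}(0,\alpha)<0\quad\text{for every nontrivial }\alpha .\tag{18}$$

Under either hypothesis of Result 2(b), the orbit in (17) spends a positive fraction of its time in any neighbourhood of $0$. This proves Result 2(b).

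From now on the lengths are independent. By (17), the limiting distributions in Result 3 exist. Along $N\equiv m \pmod 2$, the limit is the distribution of $(R_m(\xi,\cdot),\dots,R_{m+j}(\xi,\cdot))$ with $\xi$ uniform on $\mathbb T$.

Suppose that a vertex has odd degree. Let $a_e=1$ on the wires joining it to other vertices, and $a_e=0$ otherwise. Then $|a|$ is odd. The flux $\pi a$ is a pure gauge, removed by changing the sign of $f$ at that vertex. Equations (9a) and (9b) give, for all $m$ and $\alpha$,

$$R_{m+|a|}\big(\xi+\pi a-\pi|a|\ell/L,\ \alpha\big)=R_m(\xi,\alpha).$$

A translation of $\mathbb T$ preserves the uniform measure, and this one changes the parity of $m$. This proves Result 3(a).

Now suppose that all degrees are even. For the plain ring, Result 3(b) follows from (9c) and the strict alternation of its free levels. Otherwise there are $\beta=B-J+1\ge2$ independent fluxes. We use two theorems about $h$ at zero flux.

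- For almost every choice of lengths, every positive level is simple. Its eigenfunction either vanishes at no vertex or is supported on one self-loop, meaning a wire from a junction to itself [16].
- Suppose that the $m$-th level is simple and its eigenfunction vanishes at no vertex. Then zero flux is a nondegenerate critical point of this level as a function of the $\beta$ fluxes. Its Morse index is the number of zeros of the eigenfunction minus $(m-1)$ [9].

Given $\xi$, choose an integer vector $j$ for which $y=\xi+t_m(\xi,0)\ell+2\pi j$ has positive entries. By (3), the network with lengths $y$ has $\lambda=1$ as its level number $m'=m+2|j|$.

For almost every $\xi$, the lengths $y$ are not exceptional in the first theorem. Indeed, the exceptional lengths form a cone of measure zero. Those with $\lambda_{m'}=1$ are the image of a null subset of the unit simplex under the locally Lipschitz map $y\mapsto\lambda_{m'}(y)^{1/2}y$. Their projection along $\ell$ is therefore null in $\mathbb T$.

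A simple level is analytic in the lengths and fluxes. The monotonicity of $n$ gives $\partial\lambda/\partial y_e\le0$, and scaling gives $y\cdot\nabla_y\lambda=-2$. Thus $\ell\cdot\nabla_y\lambda<0$. By implicit differentiation and (9c), the flux Hessian of $R_m-R_{m-1}$ at $\alpha=0$ is a positive multiple of that of $\lambda_{m'}$.

Suppose that the real eigenfunction vanishes at no vertex. Multiply together its two end values on every wire. Each vertex value occurs an even number of times, so the product is positive and the total number of zeros is even. The second theorem then gives

$$\operatorname{sign}\det\operatorname{Hess}_{\alpha=0}\big(R_m-R_{m-1}\big)=(-1)^{m-1}.\tag{19}$$

Without self-loops, (19) holds for almost every $\xi$, so the two distributions are mutually singular.

A state supported on a self-loop is unaffected by the other $\beta-1$ fluxes, so its Hessian determinant is zero. Such a state requires $y_e\in2\pi\mathbb Z$. There are on average at most $L/2\pi$ of them per unit of $t$, out of $L/\pi$ levels. Hence (19) holds with probability at least $1/2$ for one parity, and that sign has probability zero for the other. This completes the proof of Result 3.

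We return to the ring with stubs. Add $\pi$ to the phase of one arc of the ring and subtract $\pi$ from that of one stub. By (9b), this translation of $\mathbb T$ keeps $m$ and exchanges $\alpha=0$ with $\alpha=\pi$. It therefore reverses the sign of $R_m(\xi,\pi)$. In view of (17) and Result 3(a), Result 4 follows once we show that $R_{-1}(\xi,\pi)\ne0$ for almost every $\xi$.

Where $t_m<t_{m+1}$, the maximum in (7) can be taken locally at a fixed $t$ at which $M$ is finite and invertible. The function $G_m$ is then real analytic in $\xi$. So $R_{-1}(\xi,\pi)$ is analytic outside the closed set $\Sigma$ on which $t_{-1}=t_0$ for $\alpha=0$ or $\pi$. This set lies in the projection along $\ell$ of the phases $x$ that admit a double level.

Acting on $(\psi,\psi'/k)$, the transfer matrix of an arc is a rotation through its phase. That of a stub of phase $y$ is a shear by $\cot y$. If all the shears are finite, a double level requires the product around the ring to be $\pm1$.

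With at least two stubs, the phases admitting a double level have codimension at least three, as the following cases show.

(i) All shears are finite and one is nonzero. That shear has distinct singular values. The remaining phases then determine its phase and those of its two adjacent arcs, up to a discrete set.

(ii) All shears vanish. This imposes at least two conditions, and the arc phases must also sum to a multiple of $\pi$.

(iii) Some stubs have $\sin y=0$. The wave function vanishes at their junctions, and Kirchhoff's condition fixes their amplitudes. The ring splits into Dirichlet segments, each carrying at most one solution. A double level needs at least two such stubs and a further resonance condition on a segment.

Thus $\Sigma$ has codimension at least two in $\mathbb T$, and its complement is connected. The function $R_{-1}(\xi,\pi)$ is analytic there and, by (18), is not identically zero. Its zero set is therefore null.

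With one stub, a double level occurs exactly when $\cot y=0$ and the ring phase is a multiple of $\pi$. These points form a single orbit of $\pi\mathbb Z^2$. By (9b), $\Sigma$ then consists of two opposite points of the circle $\mathbb T$. The sign-reversing translation exchanges the two arcs between them. By (18) the function is not identically zero on either arc, so its zero set is again null. This proves Result 4.

To summarize, Leggett's rule singles out the plain ring among networks with independent lengths. One vertex of odd degree, such as the end of an arbitrarily short stub, removes every statistical trace of parity at leading order, and no bounded interaction restores it. When all degrees are even, the alternation of levels survives in the form (19).

One question is left open. Equations (2)–(7) also give $G_{J-B-m}(-x,\alpha)=G_m(x,\alpha)$. The distribution of $F_N$ alone, as opposed to $F_N-F_{N-1}$, can therefore depend on parity only if all degrees are even and $\beta$ is odd. We have not shown that it always does in that case. Our results concern single-channel wires and the limit $N\to\infty$ at fixed geometry, and we give no rate of convergence. Spin, unbounded interactions and multichannel samples are not covered.

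---

[1] M. Büttiker, Y. Imry and R. Landauer, Phys. Lett. A **96**, 365 (1983).

[2] A. J. Leggett, in *Granular Nanoelectronics*, edited by D. K. Ferry et al. (Plenum, New York, 1991), p. 297.

[3] X. Waintal, G. Fleury, K. Kazymyrenko, M. Houzet, P. Schmitteckert and D. Weinmann, Phys. Rev. Lett. **101**, 106804 (2008); arXiv:0804.1689.

[4] L. P. Lévy et al., Phys. Rev. Lett. **64**, 2074 (1990); V. Chandrasekhar et al., ibid. **67**, 3578 (1991); D. Mailly, C. Chapelier and A. Benoit, ibid. **70**, 2020 (1993).

[5] P. Singha Deo, Phys. Rev. B **51**, 5441 (1995).

[6] P. Singha Deo, arXiv:cond-mat/9505125.

[7] P. Singha Deo, arXiv:cond-mat/9606202; M. V. Moskalets and P. Singha Deo, arXiv:cond-mat/9908411; *Numerical Investigation of Stub Length Influence on Dispersion Relations and Parity Effect in Aharonov-Bohm Rings*, arXiv:2506.04727.

[8] M. Büttiker and C. A. Stafford, Phys. Rev. Lett. **76**, 495 (1996).

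[9] G. Berkolaiko and T. Weyand, Phil. Trans. R. Soc. A **372**, 20120522 (2014); arXiv:1212.4475, Theorem 1.

[10] R. Band, Phil. Trans. R. Soc. A **372**, 20120504 (2014); arXiv:1212.6710.

[11] L. Alon, R. Band and G. Berkolaiko, Commun. Math. Phys. **362**, 909 (2018); arXiv:1709.10413.

[12] T. Kottos and U. Smilansky, Ann. Phys. **274**, 76 (1999); E. Akkermans, A. Comtet, J. Desbois, G. Montambaux and C. Texier, ibid. **284**, 10 (2000).

[13] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[14] N. Benedikter, M. Porta and B. Schlein, Commun. Math. Phys. **331**, 1087 (2014); C. Hainzl, M. Porta and F. Rexze, ibid. **374**, 485 (2020).

[15] A. O. Gogolin and N. V. Prokof'ev, Phys. Rev. B **50**, 4921 (1994).

[16] L. Alon, arXiv:2203.16111, the "non-vanishing trace" theorem of Section 3. It strengthens L. Friedlander, Israel J. Math. **146**, 149 (2005), and G. Berkolaiko and W. Liu, J. Math. Anal. Appl. **445**, 803 (2017).
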